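# Repeat-until-success cubic phase gate with polylogarithmic photon cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaussian operations become universal once they are supplemented by the cubic phase gate, which in optics is usually induced by detecting photons. Known schemes of this kind either postselect or use a number of photons polynomial in the inverse error $1/\epsilon$. We give a protocol without postselection that counts only $O(\log^{15/2}(1/\epsilon))$ photons on average, for unknown, unencoded inputs with Gaussian tails. It needs only bounded squeezing, although it relies on number-resolving detectors and a quantum memory. We also prove that the standard teleported gate needs $\Omega(\epsilon^{-1/2})$ photons whatever its ancilla, and that every protocol needs $\Omega(\log^{3/2}(1/\epsilon))$.

## I. Introduction

Precision is cheap in a qubit computer, where the cost of compiling a rotation grows only polylogarithmically with the inverse error. In continuous-variable computation the easy operations are Gaussian, and the usual choice of a hard one is the cubic phase gate $U(\gamma)=e^{i\gamma\hat x^3}$ [1,2]. The non-Gaussian element most readily available in optics is photon detection. We therefore ask how many photons must be counted to apply this gate with error $\epsilon$.

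Marshall *et al.* [3] proposed a repeat-until-success gate with $3N$ photon subtractions and error $O(1/N)$. The leading deterministic approach teleports the gate from a non-Gaussian ancilla [2,4,5], and much later work has improved the preparation of that ancilla [6–8]. Polylogarithmic scaling was recently obtained for hardware with a native qubit–oscillator coupling [9], but that coupling is itself a deterministic non-Gaussian gate. To our knowledge, such scaling has not been achieved with Gaussian operations and photon detection alone, without postselection.

In this paper we achieve it. For real $\gamma$, $L\ge1$ and $0<\epsilon\le1/3$, put
$$D=|\gamma|L^3+\ln(1/\epsilon),\qquad \ell=\ln(D/\epsilon).\tag{1}$$
Our main result is a protocol with the following properties, for ideal components.

1. It uses Gaussian states and gates of bounded squeezing, homodyne detectors, photon counters, memory and feed-forward. No run is discarded.
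2. For every input, possibly entangled with other systems, its output is within trace distance $\epsilon+2\sqrt\tau$ of the output of $U(\gamma)$. Here $\tau$ is the probability that $|x|>L$ in the input.
3. The mean number of photons counted, and of elementary optical operations, is $O(D\ell^6)$.

Fock, coherent and squeezed states have Gaussian tails, so $L=O(\sqrt{\log(1/\epsilon)})$ suffices for them. The cost is then $O(\log^{15/2}(1/\epsilon))$.

Section II reduces the gate to qubit-controlled displacements. Section III induces such a displacement by measurement with exponentially small error, which is the central step. Section IV builds the required resources optically. Section V proves the lower bounds and compares our protocol with earlier ones, and Sec. VI concludes.

## II. Background

We set $[\hat x,\hat p]=i$ and write $g(y)=\pi^{-1/4}e^{-y^2/2}$ for the vacuum wave function. Let $u=x/L$, and let $\Pi$ project onto $|u|\le1$.

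A step involving measurements is described by an isometry $\mathcal W$ that writes the outcomes into a record. We say that it implements an isometry $V$ with error $\varepsilon$ if
$$\|(\mathcal W-V\otimes|e\rangle)\Pi\|\le\varepsilon\tag{2}$$
for a fixed unit vector $|e\rangle$ of the record. All our steps commute with $\hat x$, so their errors add. On an arbitrary purified input, Eq. (2) bounds the distance between the output vectors, and hence the trace distance, by $\varepsilon+2\sqrt\tau$.

We decompose $U(\gamma)=e^{i\Gamma\hat u^3}$, where $\Gamma=\gamma L^3$, into Rabi gates
$$R=e^{iZ\hat u/2},\tag{3}$$
with $Z$ the Pauli operator of a control qubit. Such decompositions are known [9,10], and we derive one here to fix the constants.

Generalized quantum signal processing [11] states the following. If a polynomial $P$ of degree at most $m$ obeys $|P|\le1$ on the unit circle, then $P(e^{iu})$ is the upper-left entry of a product of $m$ factors $\mathrm{diag}(e^{iu},1)$ interleaved with fixed single-qubit unitaries. Since $R=e^{-iu/2}\mathrm{diag}(e^{iu},1)$, every trigonometric polynomial $T$ of degree $d$ with $|T|\le1$ has the form
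$$T(u)=\langle0|W_{2d}R\cdots W_1RW_0|0\rangle .\tag{4}$$

To choose $T$, take $\sigma=\max\{6|\Gamma|,\ln(48/\epsilon^2)\}$ and define
$$\chi(u)=\sqrt{\frac\sigma\pi}\int_{-2}^2e^{-\sigma(u-t)^2}dt,\qquad h(u)=e^{i\Gamma u^3}\chi(u).\tag{5}$$
Let $H(u)=\sum_{j\in\mathbb Z}h(u+2\pi j)$. The translates of $[-2,2]$ are disjoint, so $\sum_j\chi(u+2\pi j)\le1$ and $|H|\le1$. For $|u|\le1$ we have $1-\chi(u)\le e^{-\sigma}$, and therefore $|H-e^{i\Gamma u^3}|\le2e^{-\sigma}$.

The Fourier coefficients of $H$ are $h_j=(2\pi)^{-1}\int h(u)e^{-iju}du$. We shift the contour by $\pm i$, where $|h(u\pm i)|\le e^{\sigma(u^2/2+7/6)}\chi(u)$. Since $\int e^{\sigma u^2/2}\chi(u)du=\sqrt2\int_{-2}^2e^{\sigma t^2}dt$, this gives
$$|h_j|\le e^{6\sigma-|j|}.\tag{6}$$
Truncating at degree $d=\lceil7\sigma\rceil$ thus changes $H$ by at most $2e^{-\sigma}$. Dividing the truncation by $1+2e^{-\sigma}$ gives a $T$ with $|T|\le1$ and
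$$|T(u)-e^{i\Gamma u^3}|\le6e^{-\sigma}\qquad(|u|\le1).\tag{7}$$

The sequence in Eq. (4) sends $|0\rangle$ to a unit vector whose squared distance from $e^{i\Gamma u^3}|0\rangle$ is $2-2\,\mathrm{Re}(e^{-i\Gamma u^3}T)\le12e^{-\sigma}$. Hence $2d=O(D)$ Rabi gates implement $U(\gamma)$ with error $\epsilon/2$. It remains to implement $R$.

## III. Implementation

We use two resources, both constructed in Sec. IV. The first is a register of photonic qubits with exact gates. The second is a source of *pointers*. A pointer is a fresh mode, with quadratures $\hat y,\hat p_y$, in the coherent state
$$e^{i\lambda Zy}g(y-f),\tag{8}$$
where the real number $f$ is controlled by the computational basis state of the register. The signal interacts only with pointers, through Gaussian quantum non-demolition (QND) gates.

The momentum $\lambda Z$ of a pointer supplies the desired kick, but measuring the pointer afterwards would normally reveal something about $u$. We hide $u$ behind a very wide superposition of positions stored in the register, and then erase the register.

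### A. Ideal implementation

We first allow arbitrarily bright pointers. Fix an integer $k\ge2$ and set $\delta=2^{-k}$, $N=4^k$ and $\eta_j=2^{j-k}$. Prepare $2k$ qubits in the uniform superposition of the values $s\in\{0,\delta,\dots,(N-1)\delta\}\subset[0,2^k)$.

In round $j=0,\dots,k$ we prepare a pointer with $f=\eta_js$, apply the QND gate $e^{-i\eta_j\hat u\hat p_y}$, and measure $\hat y$ with outcome $m_j$. We take $\lambda=0$ except in the last round, where $\lambda=-1/2$.

The last round contributes the phase $e^{-iZm_k/2}e^{iZu/2}$. A qubit rotation removes the first factor, and the second is $R$. Apart from this phase, the amplitude of the outcomes $m=(m_0,\dots,m_k)$ is $G_{s+u}(m)$, where
$$G_t(m)=\prod_{j=0}^kg(m_j-\eta_jt).\tag{9}$$
These are unit vectors with overlaps $\exp[-(t-t')^2\sum_j\eta_j^2/4]$. As $\sum_j\eta_j^2<4/3$, they satisfy $\|G_t-G_{t'}\|\le|t-t'|$.

Next we measure the register in the Fourier basis $N^{-1/2}\sum_se^{i\kappa s}|s\rangle$, with $\kappa\in2\pi2^{-k}\{-N/2,\dots,N/2-1\}$. We then apply the displacement $e^{-i\kappa\hat u}$ to the signal. The net effect is $R$, together with the record vector
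$$E_u(m,\kappa)=\frac1N\sum_se^{-i\kappa(s+u)}G_{s+u}(m).\tag{10}$$
The error is therefore at most $\sup_{|u|\le1}\|E_u-E_0\|$.

To bound it we use Parseval's identity,
$$\sum_\kappa\Big\|\frac1N\sum_se^{-i\kappa s}v_s\Big\|^2=\frac1N\sum_s\|v_s\|^2,\tag{11}$$
which holds for vectors $v_s$ indexed by at most $N$ consecutive multiples of $\delta$. Shifting $u$ by $J\delta$, for an integer $|J|\le N$, removes $|J|$ terms from one end of the sum (10) and adds $|J|$ at the other. Hence
$$\|E_{u+J\delta}-E_u\|\le2\sqrt{|J|/N}.\tag{12}$$

For $|t|\le\delta$, Eq. (11) gives $\|E_t-e^{-i\kappa t}E_0\|\le\delta$. Moreover $|e^{-i\kappa t}-1|\le|e^{-i\kappa\delta}-1|$, because $|\kappa\delta|\le\pi$. It follows that
$$\begin{aligned}\|E_t-E_0\|&\le\delta+\|(e^{-i\kappa\delta}-1)E_0\|\\&\le\delta+\|e^{-i\kappa\delta}E_0-E_\delta\|+\|E_\delta-E_0\|\le4\delta .\end{aligned}\tag{13}$$
Every $|u|\le1$ equals $J\delta+t$ with $|J|\le2^k$ and $|t|\le\delta$, so
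$$\|E_u-E_0\|\le2\cdot2^{-k/2}+4\delta\le6\cdot2^{-k/2}.\tag{14}$$
The error is exponentially small in the number of qubits.

### B. Realistic implementation

The last pointer above contains on the order of $4^k$ photons, which would cancel the advantage. The earlier rounds let us avoid this. Each outcome predicts the position of the next pointer to within a few vacuum widths, so only the error of the prediction needs to be written into light. This is a coherent counterpart of Schalkwijk–Kailath feedback coding [12].

Let $B$ be the smallest power of two with $B\ge2+2\sqrt{2k}$. Put $c_0=0$, and for $j\ge1$ let $c_j$ be the integer nearest to $2m_{j-1}$. In round $j$ we now use the pointer position
$$f_j(s)=\eta_js-c_j\quad\text{reduced modulo }2B\text{ into }[-B,B).\tag{15}$$
If the homodyne outcome is $y_j$, we define $m_j=y_j+c_j$. The phase to be removed in the last round becomes $e^{-iZy_k/2}$, and everything else is unchanged.

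The amplitude $G_{s+u}$ is replaced by
$$A_{s,u}(m)=\prod_{j=0}^kg\big(m_j-c_j-f_j(s)-\eta_ju\big).\tag{16}$$
This is again a unit vector, as one sees by integrating over $m_k,m_{k-1},\dots$ in turn.

Let $b=B/2-1$, and consider the set of outcomes with $|m_j-\eta_j(s+u)|\le b$ for all $j$. On this set, for $j\ge1$ and $|u|\le1$,
$$|\eta_js-c_j|\le2|\eta_{j-1}(s+u)-m_{j-1}|+\eta_j|u|+\tfrac12\le B-\tfrac12 .\tag{17}$$
Also $0\le\eta_0s<1$. The reduction in Eq. (15) therefore has no effect, and $A_{s,u}=G_{s+u}$ on the set.

The complement of the set has weight at most $(k+1)e^{-b^2}$ under $G_{s+u}^2$. Both amplitudes are nonnegative and $b^2\ge2k$, so
$$\|A_{s,u}-G_{s+u}\|^2\le2(k+1)e^{-2k}\le2^{-k}.\tag{18}$$
By Eq. (11), the record vector moves by at most $2^{-k/2}$. Together with Eq. (14), this shows that $k+1$ pointers with $|f|\le B=O(\sqrt k)$ implement $R$ with error $7\cdot2^{-k/2}$.

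In each round a reversible adder writes the binary digits of $f_j(s)+B$ into work qubits, and erases them once the pointer has been made. In terms of their values $z_i=\pm1$, with one extra qubit fixed at $+1$ to supply a constant,
$$f_j=\sum_{i=1}^r\beta_iz_i,\qquad\sum_i|\beta_i|=B,\qquad r=O(k).\tag{19}$$
The coefficients $\beta_i$ do not depend on earlier outcomes.

## IV. Experimental setup

We now specify an optical construction of the register and the pointers. The difficulty is that the register is entangled with the signal while pointers are being made. A failed attempt must therefore reveal nothing about the register.

### A. Qubit register

We use dual-rail qubits, with single photons heralded by counting one arm of a fixed two-mode squeezed vacuum. Following the cluster-state approach to linear optics [13], we rely on three published results.

- Single-qubit gates and measurements are deterministic. An exact controlled-$Z$ gate can be heralded with probability $1/16$ using two ancilla photons, passive optics and photon counters [14].
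- Consider a heralded controlled-$Z$ gate of fixed success probability, whose failure may destroy its two qubits. It prepares a square-lattice cluster state of $S$ qubits, with heralded success probability at least $1/2$, in $O(S\log S)$ attempts on average [15].
- Adaptive single-qubit measurements on a cluster of $O(qC)$ sites exactly execute any circuit of $C$ nearest-neighbor gates on a line of $q$ qubits, up to known Pauli operators [16].

We repeat the cluster preparation until it succeeds, before the signal arrives. The register then contributes no error. Its gates are set by measurement angles, so they can depend on earlier outcomes. To *emit* a qubit, we end its wire at an unmeasured site, undo the Pauli operator and release the photon.

### B. Repeat-until-success coherent states

We first prepare a weak coherent state $|\rho e^{i\theta}\rangle$. Its modulus $\rho\le1/4$ is fixed, and its phase $\theta$ is any function of two register qubits.

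As in Ref. [3], we split a polynomial into linear factors. Here the polynomial acts on an ancilla rather than on the signal. For $n\ge2$ write
$$e_n(t)=\sum_{j=0}^n\frac{t^j}{j!}=\prod_{i=1}^n(1+\omega_it).\tag{20}$$
For $|t|\le n/4$ we have $|e^t-e_n(t)|\le\frac13(e/4)^n<e^{-n/4}\le|e^t|$. Thus $e_n$ has no zero in this disk, and $|\omega_i|<4/n$. The numbers $v_i=\sqrt n\,\rho\,\omega_i$ consequently obey $|v_i|\le n^{-1/2}$.

One attempt begins by emitting $10n$ qubits, each in the state $(|1,0\rangle+e^{i\theta}|0,1\rangle)/\sqrt2$. Each takes $O(1)$ register gates. We convert them one at a time into single-mode states by homodyne detection of the first rail [17]. Outcome $y$ leaves the second rail in
$$g(y)\big(y|0\rangle+2^{-1/2}e^{i\theta}|1\rangle\big).\tag{21}$$
If $|y|\le1$, we pass this rail through a beam splitter of complex transmission amplitude $\sqrt2\,yv_i$. When no photon is counted in the reflected port, the state is
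$$y\,g(y)\big(|0\rangle+v_ie^{i\theta}|1\rangle\big).\tag{22}$$
This happens with probability at least $\int_{-1}^1y^2g(y)^2dy>1/5$. Obtaining the state for every $i=1,\dots,n$ takes fewer than $5n$ trials on average. By Markov's inequality, $10n$ qubits suffice with probability at least $1/2$.

We combine the $n$ modes on a balanced multiport, as in Ref. [18], and count photons in all outputs except the symmetric one. If none is found, that output is left in
$$\prod_{i=1}^n\Big(1+\frac{v_ie^{i\theta}\hat a^\dagger}{\sqrt n}\Big)|0\rangle=e_n(\rho e^{i\theta}\hat a^\dagger)|0\rangle .\tag{23}$$
This vector has norm at least one, so its probability is at least $\prod_i(1+|v_i|^2)^{-1}\ge1/e$. The attempt therefore succeeds with probability at least $1/(2e)>1/6$.

At the end of every attempt we count the photons in all leftover modes, including the output if the attempt failed. The emitted state depends on the register only through $e^{i\theta\hat N}$, where $\hat N$ is the total photon number in the second rails. Measurements on the first rails commute with $\hat N$, and the beam splitters conserve photon number. Hence the amplitude of any record depends on the register only through $e^{i\mu\theta}$, where $\mu$ is the number of second-rail photons counted. A diagonal two-qubit gate removes this known phase, so *a failed attempt leaves the register exactly unchanged*.

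We make at most $n$ attempts and output vacuum if all fail. After normalization, Eq. (23) is the coherent state truncated at $n$ photons. The omitted probability is at most $1/(n+1)!$, so the error is at most
$$\sqrt{2/(n+1)!}+2(5/6)^{n/2}\le3(5/6)^{n/2}.\tag{24}$$
The procedure emits at most $10n^2$ qubits.

### C. Pointer states

To obtain the pointer (8) with $f$ given by Eq. (19), we use $M=2r+64B^2$ weak coherent states. We assign $M_i=\lceil4\sqrt M|\beta_i|\rceil$ of them to qubit $i$, with amplitude
$$\frac1{\sqrt2}\Big(\frac{\sqrt M\beta_i}{M_i}z_i+\frac{i\lambda}{\sqrt M}Z\Big).\tag{25}$$
This is possible because $\sum_iM_i\le4\sqrt MB+r\le M$. The remaining modes have amplitude $i\lambda Z/\sqrt{2M}$. Each amplitude has a fixed modulus of at most $1/4$ and a phase set by at most two qubits, as Sec. IV B requires.

We mix these modes on a real orthogonal network of $M-1$ beam splitters whose first row is $(1,\dots,1)/\sqrt M$. The first output has amplitude $(f+i\lambda Z)/\sqrt2$. Its wave function is Eq. (8) times $e^{-i\lambda Zf/2}$, and $r$ two-qubit gates remove that phase.

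All inputs have the same imaginary part, so the other outputs have real amplitudes $a(z)/\sqrt2$, with $a$ linear in the $z_i$. Measuring the momentum of such an output gives the amplitude $g(p)e^{-ipa(z)}$. Its modulus is independent of the register, and single-qubit rotations remove its phase. This stage adds no error.

### D. Total cost and imperfections

Collecting the errors from Secs. II, III B and IV B, we implement $U(\gamma)$ with error at most
$$\frac\epsilon2+2d\Big[7\cdot2^{-k/2}+3(k+1)M(5/6)^{n/2}\Big],\tag{26}$$
where $M=O(k)$ is the largest value over the rounds. This is at most $\epsilon$ for suitable $k,n=O(\ell)$.

Each Rabi gate emits at most $10n^2M(k+1)=O(\ell^4)$ qubits from a register of width $O(\ell)$. Its adders, Fourier transform, phase corrections and routing take a further $O(\ell^3)$ nearest-neighbor gates. The whole protocol therefore fits on a cluster of $S=O(D\ell^5)$ sites. Preparing this cluster dominates the cost, at $O(S\log S)=O(D\ell^6)$ photons and operations on average.

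Squeezing enters only through the fixed photon sources and through QND gates of gain $\eta_j/L\le1$. This proves the three claims of Sec. I.

Number resolution can be traded for more detectors. A balanced splitter followed by $K$ on/off detectors miscounts $\mu$ photons with probability at most $\mu^2/(2K)$. Correctly counted runs need no extra clicks, but $K$ must then grow polynomially in $1/\epsilon$.

The protocol is not fault tolerant. If each elementary operation fails independently with probability $p$, a union bound adds $O(pD\ell^6)$ to the error, and any memory loss adds to this.

## V. Comparison to other schemes

Suppose a circuit acts on Gaussian states with Gaussian operations and counts $\nu$ photons. Conditioned on all outcomes, its single-mode output has a wave function $Pe^Q$, where $Q$ is quadratic and $P$ is a polynomial of degree at most $\nu$ [19]. Indeed, each counted photon inserts one annihilation operator, and Gaussian gates and projections do not raise the degree. Discarded modes may be treated as heterodyned. We take $P$ to be monic, so that $\mathrm{Re}\,P$ has at most $\nu$ real zeros.

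Both of our lower bounds follow from one inequality. (A related oscillation argument bounds the interaction time in Ref. [9].) Let $\psi\ge0$, suppose $\mathrm{Re}\,P$ has at most $\nu$ zeros in $[-X,X]$, and suppose $|\gamma|X^3\ge8\pi(\nu+2)$. Then
$$\|e^{i\gamma x^3}\psi-Pe^Q\|^2\ge\frac X{108}\min_{|x|\le X}\psi(x)^2.\tag{27}$$

To prove this, put $\Theta=\gamma x^3-\mathrm{Im}\,Q$. The pointwise difference is at least $|\psi\cos\Theta-e^{\mathrm{Re}\,Q}\,\mathrm{Re}\,P|$. Let $\Delta$ be the length of the range of $\Theta$ on $[-X,X]$. Chebyshev's bound for monic cubics gives $\Delta\ge|\gamma|X^3/2\ge4\pi(\nu+2)$. Markov's polynomial inequality gives $|\Theta'|\le9\Delta/(2X)$.

The function $\Theta$ crosses at least $\Delta/(2\pi)-2$ of the bands $[2\pi j-\pi/3,\,2\pi j+4\pi/3]$, on disjoint intervals. At least $\Delta/(4\pi)$ of these intervals contain no zero of $\mathrm{Re}\,P$. In each of those, $\cos\Theta$ has modulus at least $1/2$ and the sign opposite to $\mathrm{Re}\,P$ over a length of at least $4\pi X/(27\Delta)$. The pointwise difference is thus at least $\psi/2$ on a set of measure at least $X/27$, which gives Eq. (27).

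Now take the input $\psi=(\pi w^2)^{-1/4}e^{-x^2/2w^2}$ and $X=w\sqrt{\ln(1/200\epsilon)}$, with $\epsilon\le10^{-3}$. The right side of Eq. (27) then exceeds $\epsilon$. The infidelity of a pure output is the least squared distance from the target to a multiple of that output, and infidelity to a pure target never exceeds trace distance. Any protocol with error $\epsilon$ that counts at most $\nu$ photons, even with postselection, must therefore have
$$\nu>\frac{|\gamma|w^3}{8\pi}\ln^{3/2}\!\Big(\frac1{200\epsilon}\Big)-2.\tag{28}$$
For this input our protocol has $D=O(|\gamma|w^3\ln^{3/2}(1/\epsilon)+\ln(1/\epsilon))$. Its cost is thus asymptotically optimal up to the factor $\ell^6$.

The teleported gate of Gottesman, Kitaev and Preskill [2], also used by Marek, Filip and Furusawa [4], obeys a much stronger bound. It couples the signal to one ancilla, measures the ancilla with outcome $q$, and applies a Gaussian phase correction. Its Kraus operators are
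$$K_q=e^{i(a_q\hat x^2+b_q\hat x)}\phi(\hat x+q).\tag{29}$$
We allow any real $a_q,b_q$ and any normalized ancilla $\phi=Pe^Q$ made by counting $\nu$ photons, with unlimited squeezing.

Let $\epsilon$ be the infidelity on the vacuum input, so that $1-\epsilon=\int o(q)^2dq$ with $o(q)=|\langle g|U(\gamma)^\dagger K_q|g\rangle|$. We have $o(q)\le\varphi(q)=\int|\phi(x+q)|g(x)^2dx$, and hence $\|\varphi\|^2\ge1-\epsilon$. The Fourier transform of $\varphi$ is that of $|\phi|$ multiplied by $e^{-\xi^2/4}$. Since $\xi^2e^{-\xi^2/2}\le2(1-e^{-\xi^2/2})$, we find $\|\varphi'\|^2\le2(1-\|\varphi\|^2)\le2\epsilon$. Consequently
$$o(q)^2\le\varphi(q)^2\le\|\varphi\|\,\|\varphi'\|\le\sqrt{2\epsilon}.\tag{30}$$

Set $X=(16\pi/|\gamma|)^{1/3}$ and $c=Xg(X)^2/108$. The outcomes within $X$ of a real zero of $\mathrm{Re}\,P$ contribute at most $2\nu X\sqrt{2\epsilon}$ to the fidelity. For every other outcome, Eq. (27) applies with no zeros and gives $o(q)^2\le(1-c)\|K_qg\|^2$. As $\int\|K_qg\|^2dq=1$, we obtain $\epsilon\ge c\,(1-\epsilon-2\nu X\sqrt{2\epsilon})$, or
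$$\nu\ge\frac{1-\epsilon-\epsilon/c}{2X\sqrt{2\epsilon}}=\Omega(\epsilon^{-1/2}).\tag{31}$$
No improvement in preparing the ancilla by photon counting can bring this circuit to polylogarithmic cost. Our protocol escapes the bound because its wide superposition is held in $2k$ qubits and read out adaptively, rather than held in one mode. By Markov's inequality, the scalings in Eqs. (28) and (31) also hold for mean photon counts.

The scheme of Marshall *et al.* [3] applies nonunitary factors $1+\gamma_l\hat x$ directly to the signal. Its analysis neglects the dependence of the no-click amplitude on $x$, and even with its stated scaling the cost is polynomial in $1/\epsilon$. Polynomial approximations by single-photon counting [20] and optical emulation of the Rabi interaction [21] are heralded on the signal. Linear-optical gates on unencoded qubits have error $O(1/\nu)$ [14] or $O(1/\nu^2)$ [22] with $\nu$ ancilla photons. Yang *et al.* [9] assume the Rabi gate as hardware, whereas Secs. III and IV derive it from photon counting. Table I summarizes the comparison.

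| | Teleportation [2,4] | Marshall *et al.* [3] | Yang *et al.* [9] | Ours |
|---|---|---|---|---|
| Non-Gaussian element | Heralded ancilla | Photon subtraction | Native Rabi coupling | Photon counting |
| Deterministic | Yes, ancilla made offline | Repeat-until-success | Up to $O(\epsilon)$ | Yes, cluster made offline |
| Photons counted | $\Omega(\epsilon^{-1/2})$ | $3N$ for error $O(1/N)$ | Not applicable | $O(\log^{15/2}(1/\epsilon))$ |
| Main obstacle | Size of the ancilla | Back-action while waiting | Needs a nonlinear interaction | Memory and circuit size |

*Table I. Cubic phase gates at fixed $\gamma\ne0$, for inputs with Gaussian tails.*

## VI. Conclusion

We have shown that Gaussian operations and photon counting can apply the cubic phase gate to an unknown state with Gaussian tails, without postselection, at a cost polylogarithmic in the inverse error. Two ingredients make this possible. Feedback lets dim pointers reproduce the effect of an exponentially wide ancilla. Photon-number conservation lets those pointers be prepared repeatedly without disturbing the register. In its dependence on the error, the result is exponentially cheaper than the standard teleported gate with any ancilla.

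The result is asymptotic. Its constants are large, and we do not claim an advantage at present experimental precision. Open problems include closing the gap between the exponents $3/2$ and $15/2$, reaching the same scaling with polylogarithmically many on/off detectors, and protecting the pointers against loss.
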